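\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dfn}[1]{\emph{#1}}

\begin{document}

\title{Demazure Permutons from Chains of Bumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Defant's theorem on the permuton limits of Demazure products of random pipe dreams in order-convex shapes. The original proof passes through the TASEP with geometric jumps and quotes asymptotics from integrable probability. We instead show that, for every pipe dream, each value of the height function is determined by the longest chain of bump tiles in a single rectangle. We then find the asymptotic length of that chain by an elementary argument that needs only Hoeffding's inequality and the Borel--Cantelli lemma. Combined with known results on last passage percolation, the same identity also gives the Tracy--Widom fluctuations of the height function.
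\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Permutons}
A Borel probability measure $\mu$ on $[0,1]^2$ is a \dfn{permuton} if both of its marginals are uniform. It is determined by its \dfn{height function}
\[\h_\mu(x,y)=\mu([x,1]\times[0,y]).\]
A permutation $u\in\SSS_n$ gives the permuton $\pi_u$ that spreads mass $1/n$ evenly over each of the squares $[\frac{k-1}{n},\frac kn]\times[\frac{u(k)-1}{n},\frac{u(k)}{n}]$. We abbreviate $\h_{\pi_u}$ to $\h_u$. Weak limits of the measures $\pi_u$ describe large permutations; see \cite{HKMRS} and the survey \cite{BFW}.

\subsection{The Demazure Product}
For $1\leq k\leq n-1$, let $\tau_k\colon\SSS_n\to\SSS_n$ be the map that sorts the two entries $u(k),u(k+1)$ of a permutation $u$ into decreasing order. The \dfn{Demazure product} of a word $(k_1,\ldots,k_r)$ is the permutation $(\tau_{k_r}\circ\cdots\circ\tau_{k_1})(\mathrm{id})$.

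\subsection{Shapes and Pipe Dreams}
We order $\ZZ^2$ coordinatewise and write $e_1=(1,0)$ and $e_2=(0,1)$. The \dfn{content} of a point $(v_1,v_2)$ is $v_1-v_2$. A \dfn{box} is a unit square with corners in $\ZZ^2$. Boxes take their contents and their partial order from their northeast corners.

Let $\boldsymbol\Lambda_n$ consist of the lattice paths $(P_0,\ldots,P_n)$ with steps $e_1$ and $-e_2$ in which $P_k$ has content $k$. Take two such paths $\Lambda_\swarrow=(P_0,\ldots,P_n)$ and $\Lambda_\nearrow=(Q_0,\ldots,Q_n)$, and write $\Lambda_\swarrow\leq\Lambda_\nearrow$ if $P_k\leq Q_k$ for all $k$. In that case, the boxes between the paths with contents in $\{1,\ldots,n-1\}$ form an \dfn{order-convex shape} $\sS=\sS(\Lambda_\swarrow,\Lambda_\nearrow)$. Explicitly, a box of content $k\in\{1,\ldots,n-1\}$ is in $\sS$ when its diagonal lies on the segment from $P_k$ to $Q_k$.

A \dfn{pipe dream} in $\sS$ declares each box of $\sS$ to be a \dfn{cross} or a \dfn{bump}. Listing the contents of the crosses along a linear extension of $\sS$ produces a word. The Demazure product of this word does not depend on the linear extension, and we call it the Demazure product of the pipe dream.

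\subsection{Random Pipe Dreams}
Throughout, $p\in(0,1]$ is fixed and $q=1-p$. Let $\Delta_p(\sS)$ be the Demazure product of the pipe dream in which the boxes are independently crosses with probability $p$ and bumps with probability $q$. Morales, Panova, Petrov, and Yeliussizov \cite{MPPY} found the permuton limit of $\Delta_p(\sS)$ for staircases; a $q$-Hecke deformation of their model is studied in \cite{Tikhonov}. Defant \cite{Defant} extended their theorem to all order-convex shapes. Our purpose is to give a simpler proof of his result.

Let $\mathfrak B$ be the set of nondecreasing $1$-Lipschitz functions $[0,1]\to\mathbb R$. (The piecewise smoothness assumed in \cite{Defant} will not be needed.) A path $\Lambda=(P_0,\ldots,P_n)\in\boldsymbol\Lambda_n$ is encoded by the function $\theta_\Lambda\in\mathfrak B$ that sends $k/n$ to the first coordinate of $P_k/n$ and is linear in between. Define the cone
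\[\CC=\{(a,b)\in\mathbb R^2: a>qb\text{ and }b>qa\}\subseteq(0,\infty)^2\]
and the continuous function
\[
\Psi(a,b)=\begin{cases}\dfrac{2\sqrt{qab}-q(a+b)}{p}&\text{if }(a,b)\in\CC;\\[6pt] \min\{a,b\}&\text{otherwise.}\end{cases}
\]
For $\varphi,\psi\in\mathfrak B$ with $\varphi\leq\psi$ and for $(x,y)\in[0,1]^2$, put
\begin{equation}\label{eq:h}
a=\psi(x)-\varphi(y),\qquad b=a-x+y,\qquad \hh_p^{\varphi,\psi}(x,y)=\min\{b-\Psi(a,b),\,1-x,\,y\}.
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{Defant}}]\label{thm:main}
Let $\varphi,\psi\in\mathfrak B$ satisfy $\varphi\leq\psi$. Then $\hh_p^{\varphi,\psi}$ is the height function of a permuton $\zeta$. Suppose $\Lambda_\swarrow^{(n)}\leq\Lambda_\nearrow^{(n)}$ are paths in $\boldsymbol\Lambda_n$ whose encoding functions $\varphi_n$ and $\psi_n$ tend pointwise to $\varphi$ and $\psi$, and let $u_n=\Delta_p(\sS(\Lambda_\swarrow^{(n)},\Lambda_\nearrow^{(n)}))$. Almost surely, $\h_{u_n}\to\hh_p^{\varphi,\psi}$ uniformly on $[0,1]^2$ and $\pi_{u_n}\to\zeta$ weakly. This holds for any joint distribution of $u_1,u_2,\ldots$.
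\end{theorem}

\begin{remark}\label{rem:formula}
In \cite{Defant}, the limit is written as $\min\{\max\{0,y-x,\mathsf f\},1-x,y\}$, where $\mathsf f=(qa+b-2\sqrt{qab})/p$. On $\CC$ we have $\mathsf f=b-\Psi(a,b)\geq\max\{0,y-x\}$, so this agrees with \eqref{eq:h}. Off $\CC$, the term $\mathsf f$ has to be omitted, which again gives \eqref{eq:h}. This is the intended reading, since the two inequalities $b\leq qa$ and $a\leq qb$ define the frozen regions $\mathscr P_\searrow$ and $\mathscr P_\nwarrow$ in \cite[Section~4.2]{Defant}. The omission is necessary. For $\varphi=\psi=0$, $p=\frac12$, and $(x,y)=(\frac12,\frac58)$, keeping $\mathsf f$ gives $\frac14$, whereas the shape is empty and the height is $\frac18$.
\end{remark}

Our argument also recovers the companion result on fluctuations. Let $F_2$ be the Tracy--Widom GUE distribution function. For $(a,b)\in\CC$, set
\[A=\sqrt a-\sqrt{qb},\qquad B=\sqrt b-\sqrt{qa},\qquad \sigma=\frac{q^{1/6}(AB)^{2/3}}{p\,(ab)^{1/6}}.\]

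\begin{theorem}[{cf.\ \cite[Theorem~1.2]{Defant}}]\label{thm:fluctuations}
In the setting of Theorem~\ref{thm:main}, assume that $p<1$ and that $(x,y)$ satisfies $(a,b)\in\CC$ and $b-\Psi(a,b)<\min\{1-x,y\}$. For every $r\in\mathbb R$,
\[\lim_{n\to\infty}\PP\left(\h_{u_n}(x,y)\geq\hh_p^{\varphi_n,\psi_n}(x,y)-r\sigma n^{-2/3}\right)=F_2(r).\]
If $\varphi_n(y)-\varphi(y)$ and $\psi_n(x)-\psi(x)$ are $o(n^{-2/3})$, then $\hh_p^{\varphi_n,\psi_n}$ can be replaced by $\hh_p^{\varphi,\psi}$.
\end{theorem}

\subsection{Chains of Bumps}
The proof in \cite{Defant} reads a pipe dream column by column and compares the resulting particle system, which has moving boundaries, with the TASEP with geometric jumps. It then quotes the TASEP asymptotics of \cite[Theorem~3.7]{MPPY} and solves an implicit equation for the height. We know of no other proof for general shapes.

We replace all of this by two steps. The first is a deterministic identity (Proposition~\ref{prop:identity}). If $u$ is the Demazure product of a pipe dream, then
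\[n\h_u(i/n,j/n)=\min\{\text{height of }R-\text{length of a longest chain of bumps in }R,\ n-i,\ j\},\]
where $R$ is the rectangle from $P_j$ to $Q_i$. This is already \eqref{eq:h} at finite $n$, and it explains why the limit sees the two boundary curves only through $\psi(x)-\varphi(y)$. The second step shows that longest chains of random bumps grow according to $\Psi$ (Proposition~\ref{prop:LLN}). We prove both steps in full.

Both steps have precedents. For reduced pipe dreams in a staircase, the link between rank functions and antidiagonals of bumps is due to Knutson and Miller \cite{KM}, and Jia and Miller \cite{JM} proved it combinatorially. For rectangles, our identity is essentially Tiskin's description of semi-local longest common subsequences by seaweed braids \cite{Tiskin}. The one-letter recursion \eqref{eq:update} is a special case of the min-plus formula for Demazure products \cite{Tiskin,CP,Pflueger}. The limit $\Psi$ was found by Sepp\"al\"ainen \cite{Sepp}. Our derivation of it is a streamlined version of the proof with sources and sinks by Basdevant, Enriquez, Gerin, and Gou\'er\'e \cite{BEGG}. That method, and the idea of locating an exit point by varying the boundary parameter, go back to Cator and Groeneboom \cite{CG1,CG2}. Our contribution is the identity for arbitrary order-convex shapes and the resulting route to Theorem~\ref{thm:main}.

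\subsection{Outline}
Section~\ref{sec:prelim} introduces chains and their recursion. Section~\ref{sec:identity} proves the identity, and Section~\ref{sec:LLN} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:fluct} derives Theorem~\ref{thm:fluctuations}; it is the only section that quotes results from integrable probability. Section~\ref{sec:conclusion} contains two closing remarks.

\section{Preliminaries}\label{sec:prelim}

We use two standard facts about permutons. Height functions are $1$-Lipschitz in each variable. Also, the set of permutons is compact under weak convergence, which is equivalent to pointwise convergence of height functions \cite{HKMRS}.

A \dfn{tiling} declares every box in the plane to be a cross or a bump. In a \dfn{random tiling}, the boxes are independently bumps with probability $q$. A \dfn{chain} is a sequence of bumps, each lying in a higher row and in a column farther east than the one before.

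Fix a tiling, and let $P,Q\in\ZZ^2$ with $Q-P=(a,b)$. If $a,b\geq0$, let $L(P,Q)$ be the maximum length of a chain in the rectangle with corners $P$ and $Q$. Otherwise, let $L(P,Q)=\min\{a,b\}$. In all cases,
\begin{equation}\label{eq:trivial}
\min\{a,b,0\}\leq L(P,Q)\leq\min\{a,b\}.
\end{equation}
We say that a function $W$ on lattice points obeys the \dfn{tile rule} at $Q$ if
\[
W(Q)=\begin{cases}W(Q-e_1-e_2)+1&\text{if the box with northeast corner $Q$ is a bump};\\ \max\{W(Q-e_1),W(Q-e_2)\}&\text{if it is a cross.}\end{cases}
\]

\begin{lemma}\label{lem:rule}
The function $L(P,\cdot)$ obeys the tile rule at every point $Q$ that is not of the form $P-(m,m)$ with $m\geq0$.
\end{lemma}

\begin{proof}
Write $Q-P=(a,b)$, and suppose first that $a,b\geq1$. Deleting the last box of a chain leaves a chain in the rectangle from $P$ to $Q-e_1-e_2$. If the corner box at $Q$ is a bump, then it can be appended to any chain in that smaller rectangle, so the rule holds. If the corner box is a cross, then no chain meets both the top row and the rightmost column, and the rule holds again.

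Otherwise, $\min\{a,b\}\leq0$ and $a\neq b$. By symmetry, assume $a<b$. By \eqref{eq:trivial}, the function equals $a$ at $Q$ and $Q-e_2$, and it equals $a-1$ at $Q-e_1$ and $Q-e_1-e_2$. Both cases of the rule are satisfied.
\end{proof}

\section{Height Functions from Chains}\label{sec:identity}

For $u\in\SSS_n$ and integers $0\leq i,j\leq n$, let
\[H_u(i,j)=n\h_u(i/n,j/n)=\#\{m>i:u(m)\leq j\}.\]
Applying $\tau_k$ does not change $H_u(i,j)$ for $i\neq k$. The entry of $\tau_k(u)$ in position $k+1$ is at most $j$ exactly when at least one of $u(k),u(k+1)$ is. The number of these two entries that are at most $j$ is $H_u(k-1,j)-H_u(k+1,j)$. Therefore,
\begin{equation}\label{eq:update}
H_{\tau_k(u)}(k,j)=\min\{H_u(k-1,j),\,H_u(k+1,j)+1\}.
\end{equation}
After an affine change of the function, this is the tile rule at a cross. That observation is the reason for the next result.

\begin{proposition}\label{prop:identity}
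Fix a tiling and paths $\Lambda_\swarrow=(P_0,\ldots,P_n)\leq\Lambda_\nearrow=(Q_0,\ldots,Q_n)$ in $\boldsymbol\Lambda_n$. Let $u$ be the Demazure product of the pipe dream that the tiling induces in $\sS(\Lambda_\swarrow,\Lambda_\nearrow)$. For all $0\leq i,j\leq n$,
\begin{equation}\label{eq:identity}
H_u(i,j)=\min\{(Q_i-P_j)_2-L(P_j,Q_i),\ n-i,\ j\},
\end{equation}
where the subscript $2$ denotes the second coordinate.
\end{proposition}

\begin{proof}
Fix $j$, and put $D(Q)=(Q-P_j)_2-L(P_j,Q)$. If $Q$ has content $i$ and $Q-P_j=(a,b)$, then $b-a=j-i$. Thus \eqref{eq:trivial} gives $D(Q)\geq\max\{0,j-i\}$, with equality when $\min\{a,b\}\leq0$. It follows that both sides of \eqref{eq:identity} equal $j$ when $i=0$ and equal $0$ when $i=n$.

We induct on the sum of the distances $|Q_k-P_k|$. If the paths coincide, then $u=\mathrm{id}$ and $P_i-P_j$ has a nonpositive coordinate, so both sides equal $\max\{0,j-i\}$.

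If the paths differ, then among the vertices $Q_k\neq P_k$, choose one with the largest coordinate sum. A neighbor $Q_{k\pm1}$ with a larger sum would have to equal $P_{k\pm1}$, which is impossible because the sum for $P_k$ is at least $2$ less than the sum for $Q_k$. Hence $Q_{k-1}=Q_k-e_1$ if $k>0$, and $Q_{k+1}=Q_k-e_2$ if $k<n$. Replacing $Q_k$ by $Q_k-e_1-e_2$ therefore produces a path $\Lambda'\geq\Lambda_\swarrow$. By induction, \eqref{eq:identity} holds for $\Lambda'$ and the corresponding Demazure product $u'$.

If $k\in\{0,n\}$, then the shape is unchanged and we are done. Otherwise, the shape has lost only the box with northeast corner $Q_k$. This box is maximal, so we may read it last. Thus $u=u'$ if it is a bump, and $u=\tau_k(u')$ if it is a cross. In either case, only $i=k$ needs checking. Since $Q_k\geq P_k+e_1+e_2$, Lemma~\ref{lem:rule} applies to $L(P_j,\cdot)$ at $Q_k$. For a bump, it gives $D(Q_k)=D(Q_k-e_1-e_2)$, as required. For a cross, it gives $D(Q_k)=\min\{D(Q_{k-1}),D(Q_{k+1})+1\}$, so \eqref{eq:update} yields
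\[
H_u(k,j)=\min\{D(Q_{k-1}),\ n-k+1,\ j,\ D(Q_{k+1})+1,\ n-k,\ j+1\}=\min\{D(Q_k),\ n-k,\ j\}.\qedhere
\]
\end{proof}

The rectangle from $P_j$ to $Q_i$ can stick out of the shape. The proposition holds no matter how the extra boxes are tiled.

\begin{example}
Let $n=3$, $P_k=(0,-k)$, and $Q_k=(k,0)$. The shape is a staircase whose three boxes have contents $2,1,2$. For $i=j=2$, the rectangle is a $2\times2$ square with one box outside the shape, and \eqref{eq:identity} reads $H_u(2,2)=\min\{2-L(P_2,Q_2),1\}$. This says that $u(3)=3$ if and only if both boxes of content $2$ are bumps.
\end{example}

\section{Chains in a Random Tiling}\label{sec:LLN}

\subsection{A Stationary Solution of the Tile Rule}
In this subsection, $p<1$. For $\rho\in(q,1)$, define $s=(\rho-q)/p$ and $t=(q/\rho-q)/p$. These numbers lie in $(0,1)$ and satisfy
\begin{equation}\label{eq:balance}
st=q(1-s)(1-t),
\end{equation}
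since both sides equal $q(\rho-q)(1-\rho)/(p^2\rho)$. Let
\begin{equation}\label{eq:lambda}
\lambda_\rho(a,b)=sa+tb=\frac{a\rho+qb/\rho-q(a+b)}{p}.
\end{equation}

Given a random tiling, we build a random function $W=W_\rho$ on $\ZZ_{\geq0}^2$. Set $W(0)=0$. Let the increments of $W$ be Bernoulli$(s)$ along the horizontal axis and Bernoulli$(t)$ along the vertical axis, independent of each other and of the tiling. Define $W$ at all other points by the tile rule.

\begin{lemma}\label{lem:stationary}
Let $z\in\ZZ^2\cap[0,N]^2$, where $N>0$.
\begin{enumerate}
\item[(i)] We have $L(v,z)\leq W(z)-W(v)$ whenever $0\leq v\leq z$, and equality holds for some such $v$ on a coordinate axis.
\item[(ii)] For $h>0$, we have $\PP(|W(z)-\lambda_\rho(z)|\geq2h)\leq4e^{-2h^2/N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one box. Let $I,J$ be the increments of $W$ along its south and west sides, and let $I',J'$ be those along its north and east sides. If $I,J\in\{0,1\}$, then the tile rule sends $(I,J)$ to $(I',J')$ as follows:
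\begin{equation}\label{eq:local}
(1,0)\mapsto(1,0),\qquad(0,1)\mapsto(0,1),\qquad(1,1)\mapsto(0,0),\qquad(0,0)\mapsto\begin{cases}(1,1)&\text{at a bump};\\(0,0)&\text{at a cross.}\end{cases}
\end{equation}
By induction, all increments lie in $\{0,1\}$.

Thus $W$ is nondecreasing, and it grows by $1$ along the diagonal of each bump. This proves the inequality in (i). For equality, walk backward from $z$ until reaching a point $v$ on an axis. At the northeast corner of a bump, step along its diagonal; at that of a cross, step west or south to a point where $W$ has the same value. The bumps traversed form a chain of length $W(z)-W(v)$.

For (ii), suppose $I$ and $J$ are Bernoulli$(s)$ and Bernoulli$(t)$, independent of each other and of the tile. By \eqref{eq:balance}, the transitions $(1,1)\mapsto(0,0)$ and $(0,0)\mapsto(1,1)$ in \eqref{eq:local} occur with equal probability, so $(I',J')$ has the same law as $(I,J)$. Now take the lattice path from $(0,z_2)$ to $(z_1,0)$ along the axes, and push it northeast across one box at a time until it passes through $z$. Each move replaces a pair $(I,J)$ by $(I',J')$ using a fresh tile. Hence the increments along the path remain independent, with mean $s$ on horizontal edges and mean $t$ on vertical edges. In particular, $W(z)-W(0,z_2)$ is Binomial$(z_1,s)$. Since $W(0,z_2)$ is Binomial$(z_2,t)$, we obtain (ii) by applying Hoeffding's inequality to each of the two.
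\end{proof}

\subsection{The Law of Large Numbers}

\begin{proposition}[Sepp\"al\"ainen \cite{Sepp}]\label{prop:LLN}
Let $z_n\in\ZZ^2$ satisfy $z_n/n\to(a,b)\in\mathbb R^2$. For each $n$, let $L_n$ be the value of $L(0,z_n)$ in a random tiling; the tilings for different $n$ may have any joint distribution. Then $L_n/n\to\Psi(a,b)$ almost surely.
\end{proposition}

\begin{proof}
If $\min\{a,b\}\leq0$, this follows from \eqref{eq:trivial}. If $a,b>0$ and $p=1$, then there are no bumps and $\Psi(a,b)=0$. So assume $a,b>0$ and $p<1$.

Suppose first that $(a,b)\in\CC$. Then $\rho_0=\sqrt{qb/a}$ lies in $(q,1)$, and $\lambda_{\rho_0}(a,b)=\Psi(a,b)$. Let $\rho\in(q,1)$ be either $\rho_0$ or a rational number, and construct $W_{n,\rho}$ from the $n$-th tiling as above. Apply Lemma~\ref{lem:stationary}(ii) with $h=n^{2/3}$ and $N=O(n)$, take a union bound over $O(n^2)$ points, and use the Borel--Cantelli lemma. Almost surely, for each of these countably many $\rho$,
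\begin{equation}\label{eq:linear}
\max_{0\leq v\leq z_n}|W_{n,\rho}(v)-\lambda_\rho(v)|=o(n).
\end{equation}
The rest of the argument is deterministic.

By Lemma~\ref{lem:stationary}(i), there is a point $v_n$ on an axis, with $0\leq v_n\leq z_n$, such that
\begin{equation}\label{eq:sandwich}
W_{n,\rho_0}(z_n)-W_{n,\rho_0}(v_n)=L(v_n,z_n)\leq L_n\leq W_{n,\rho_0}(z_n).
\end{equation}
In view of \eqref{eq:linear}, it suffices to show that $v_n/n\to0$. Let $(a',b')$ be a limit point of $(z_n-v_n)/n$. The same lemma gives $L(v_n,z_n)\leq W_{n,\rho}(z_n)-W_{n,\rho}(v_n)$. Combining this with the equality in \eqref{eq:sandwich} and with \eqref{eq:linear}, we get
\[\lambda_{\rho_0}(a',b')\leq\lambda_\rho(a',b')\quad\text{for all rational }\rho\in(q,1).\]
So the derivative of $\rho\mapsto\lambda_\rho(a',b')$ vanishes at $\rho_0$. By \eqref{eq:lambda}, this means that $a'=qb'/\rho_0^2=ab'/b$. But $a'=a$ or $b'=b$, because each $v_n$ is on an axis. Hence $(a',b')=(a,b)$, as desired.

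Now suppose $(a,b)\notin\CC$; by symmetry, assume $b\leq qa$. Then $\limsup L_n/n\leq b=\Psi(a,b)$ by \eqref{eq:trivial}. For $c\in(qb,b/q)$, we have $c<a$ and $(c,b)\in\CC$. Keeping only the first $\lfloor cn\rfloor$ columns of the rectangle shows that $\liminf L_n/n\geq\Psi(c,b)$ almost surely. Finally, $\Psi(c,b)\to b$ as $c\to b/q$.
\end{proof}

\subsection{The Permuton Limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend the $n$-th random pipe dream to a random tiling of the plane. Fix $(x,y)\in[0,1]^2$, let $i=\lfloor nx\rfloor$ and $j=\lfloor ny\rfloor$, and let $z_n=Q_i-P_j$, where $P_j$ and $Q_i$ are vertices of $\Lambda_\swarrow^{(n)}$ and $\Lambda_\nearrow^{(n)}$. Because $\varphi_n$ and $\psi_n$ are $1$-Lipschitz,
\begin{equation}\label{eq:zn}
z_n/n=\big(\psi_n(x)-\varphi_n(y),\ \psi_n(x)-\varphi_n(y)-x+y\big)+O(1/n).
\end{equation}
This tends to the point $(a,b)$ in \eqref{eq:h}. Write $L_n=L(P_j,Q_i)$. Proposition~\ref{prop:identity} gives
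\begin{equation}\label{eq:finite}
\h_{u_n}(x,y)=\min\left\{\frac{(z_n)_2-L_n}{n},\ 1-x,\ y\right\}+O(1/n),
\end{equation}
with a deterministic bound on the error. By Proposition~\ref{prop:LLN}, this converges almost surely to $\hh_p^{\varphi,\psi}(x,y)$.

Almost surely, the convergence holds at all rational points at once. It is then uniform, since the functions $\h_{u_n}$ are uniformly Lipschitz and $\hh_p^{\varphi,\psi}$ is continuous. By compactness, $\hh_p^{\varphi,\psi}$ is the height function of a permuton $\zeta$, and $\pi_{u_n}\to\zeta$ weakly. Suitable paths always exist: take $P_k$ and $Q_k$ to have first coordinates $\lfloor n\varphi(k/n)\rfloor$ and $\lfloor n\psi(k/n)\rfloor$. So $\zeta$ exists for all $\varphi\leq\psi$ in $\mathfrak B$.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

Assume $p<1$. By \eqref{eq:finite}, the fluctuations of the height function are those of $L_n$, which were identified by Majumdar and Nechaev \cite{MN} (see also \cite{BG}). We need a version that allows the direction of $z_n$ to vary, so we derive it from two published results.

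Give the points of $\ZZ_{\geq1}^2$ independent weights, each equal to $k\geq0$ with probability $pq^k$. Let $G(M,N)$ be the largest total weight of an up-right path from $(1,1)$ to $(M,N)$. Define
\[g(\alpha,\beta)=\frac{q(\alpha+\beta)+2\sqrt{q\alpha\beta}}{p},\qquad \chi(\alpha,\beta)=\frac{q^{1/6}(\sqrt\alpha+\sqrt{q\beta})^{2/3}(\sqrt\beta+\sqrt{q\alpha})^{2/3}}{p\,(\alpha\beta)^{1/6}}.\]

\begin{theorem}[{Basdevant and Gerin \cite[Theorem~6 of the arXiv version]{BG}}]\label{thm:BG}
For integers $0\leq k<\min\{M,N\}$, we have $\PP(L(0,(M,N))\leq k)=\PP(G(M-k,N-k)\leq k)$.
\end{theorem}

\begin{theorem}[{Johansson \cite{Johansson}; for varying directions, \cite[Theorem~1.1]{DNV}}]\label{thm:TW}
If $w_n\in\ZZ_{\geq1}^2$ and $w_n/n\to w\in(0,\infty)^2$, then the distribution of $(G(w_n)-g(w_n))/(\chi(w)n^{1/3})$ converges to $F_2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fluctuations}]
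Keep the notation of \eqref{eq:zn} and \eqref{eq:finite}. With probability tending to $1$, the first term attains the minimum in \eqref{eq:finite}. Also, $n\hh_p^{\varphi_n,\psi_n}(x,y)=(z_n)_2-\Psi(z_n)+O(1)$, because $\Psi$ is homogeneous of degree $1$ and smooth on $\CC$. It therefore suffices to prove that $\PP(L_n\leq k_n)\to F_2(r)$ for any integers
\[k_n=\Psi(z_n)+r\sigma n^{1/3}+O(1).\]

Let $w=(a-\Psi(a,b),\,b-\Psi(a,b))=(A^2/p,\,B^2/p)$. Using $A+\sqrt q\,B=p\sqrt a$ and $B+\sqrt q\,A=p\sqrt b$, we compute
\[g(w)=\Psi(a,b),\qquad \kappa:=1+\partial_1g(w)+\partial_2g(w)=\frac{p\sqrt{ab}}{AB},\qquad \chi(w)=\frac{q^{1/6}(ab)^{1/3}}{(AB)^{1/3}}=\kappa\sigma.\]
The first identity holds at every point of $\CC$, so the function $k\mapsto k-g(z_n-(k,k))$ vanishes at $k=\Psi(z_n)$. Its derivative is $\kappa+o(1)$ between $\Psi(z_n)$ and $k_n$. Setting $w_n=z_n-(k_n,k_n)$, we find that $w_n/n\to w$ and
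\[k_n-g(w_n)=(r+o(1))\chi(w)n^{1/3}.\]
By Theorems~\ref{thm:BG} and~\ref{thm:TW} and the continuity of $F_2$, we have $\PP(L_n\leq k_n)=\PP(G(w_n)\leq k_n)\to F_2(r)$. Under the additional hypothesis of the theorem, the two centerings differ by $o(n^{-2/3})$, which proves the last assertion.
\end{proof}

\begin{remark}
The constant $\sigma$ equals $\mathsf v_p(x-y+\hh_p^{\varphi,\psi}(x,y),a)$ in the notation of \cite{Defant}, which is the value obtained in the proof there. That article centers at $\hh_p^{\varphi,\psi}$ without assuming a rate of convergence for the paths, but some rate is needed. Indeed, translating $\Lambda_\nearrow^{(n)}$ by $\lfloor\sqrt n\rfloor(1,1)$ does not change $\psi$, yet it moves $\hh_p^{\varphi_n,\psi_n}(x,y)$ by $(\kappa^{-1}+o(1))n^{-1/2}$.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Other Shapes}
Proposition~\ref{prop:identity} holds for every tiling. It therefore applies to the shapes in \cite[Section~4.5]{Defant} that are not order-convex, once the missing boxes are declared to be bumps. The height function is then governed by longest chains in an environment that is only partly random.

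\subsection{Joint Fluctuations}
A single tiling computes $H_u(i,j)$ for all $i$ and $j$ simultaneously. It would be interesting to use this to describe the joint fluctuations of the height function at several points.

\end{document}
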